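\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathrm{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BO}{\mathcal{BO}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\oi}[2]{\mathopen{]}#1,#2\mathclose{[}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Describing all Conradian orderings and all bi-orderings\\ on locally moving groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We classify the Conradian orderings and the bi-orderings on every locally moving group of homeomorphisms of the interval. For Thompson's group $\F$, this extends the Navas--Rivas list of bi-orderings to an explicit list of all Conradian orderings. For the Brown--Thompson group $\F_n$, the space of bi-orderings consists of $2^{n+1}$ isolated points and a Cantor set. We also answer two questions of Navas and Rivas on the generation of positive cones as normal semigroups.

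\medskip
\noindent{\bf Keywords:} Group orderings, Conradian orderings, locally moving groups, Thompson's groups.

\medskip
\noindent{\bf AMS Mathematics Subject Classification:} 06F15, 20F60, 20F65, 37E05.

\section*{Introduction}

Complete lists of orderings are known for few groups that are far from being solvable. The classical examples are groups of piecewise-affine homeomorphisms, which can be bi-ordered by looking at the first non-trivial slope \cite{chehata}. Dlab \cite{dlab} proved that some of these groups have hardly any other bi-ordering; see also \cite{medvedev,ZM}. His arguments apply to the derived subgroup of Thompson's group $\F$, the group of piecewise-affine homeomorphisms of $[0,1]$ with dyadic breakpoints and slopes in $2^{\Z}$. The group $\F$ itself was treated in \cite{NR}.

\medskip
\noindent{\bf Theorem [A. Navas, C. Rivas].} {\em The space $\BO(\F)$ of bi-orderings on $\F$ consists of eight isolated points and four copies of the Cantor set $\BO(\Z^2)$.}
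\medskip

We extend this theorem in two directions. Bi-orderings are replaced by {\em Conradian} orderings, that is, left-orderings for which $g^{-1}fg^2$ is positive whenever $f$ and $g$ are. Moreover, $\F$ is replaced by an arbitrary locally moving group, with no hypothesis of finite generation, countability or regularity.

Let $G$ be a group of orientation-preserving homeomorphisms of $[0,1]$. The {\em support} of an element or of a subgroup is the open set of points that it moves. For $f\neq id$, we write $x_f^-$ and $x_f^+$ for the infimum and the supremum of $\supp(f)$. Unless otherwise stated, an {\em interval} is an open subinterval of $\oi{0}{1}$, and $J\Subset I$ means that $I$ contains the closure of $J$. We put
$$G_I=\{f\in G:\supp(f)\subset I\},\qquad G_I^c=\bigcup_{J\Subset I}G_J,\qquad S_I=[G_I^c,G_I^c],\qquad S=S_{\oi{0}{1}}.$$
Following \cite{BMRT}, we say that $G$ is {\em locally moving} if, for every interval $I$, the group $G_I$ has no fixed point in $I$. The groups $\F$ and $\F'$, and more generally the Bieri--Strebel groups defined below, are locally moving. So is any group of homeomorphisms containing one of them.

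\medskip
\noindent{\bf Theorem A.} {\em Let $G$ be a locally moving group endowed with a Conradian ordering. The support of every convex subgroup $C$ is an interval $I$, and
$$S_I\subset C\subset G_I.$$
For each $t\in[0,1]$, exactly one of the intervals arising in this way has length $t$.}
\medskip

This yields a one-to-one parametrization of the Conradian orderings on $G$ (Theorem \ref{param}). The parameters are a continuous nested family of intervals $I$ and some order data on the quotients $G_I/S_I$. Up to an Abelian kernel, such a quotient only records germs at the two endpoints of $I$. The hypothesis on $G$ is sharp: among the groups of piecewise-affine maps having non-trivial elements supported in every non-empty interval, Theorem A holds exactly for the locally moving ones (Proposition \ref{sharp}).

For $\F$ the answer is completely explicit. Consider two lists of functions on $\F$, which we call {\em symbols}:

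\smallskip
\noindent -- the symbols $\lambda_x(f)=\log_2 f'_+(x)$, for dyadic $0\le x<1$, listed with $x$ increasing;

\smallskip
\noindent -- the symbols $\rho_y(f)=\log_2 f'_-(y)$, for dyadic $0<y\le 1$, listed with $y$ decreasing.

\smallskip
\noindent A {\em shuffle} is a total preorder on the set of all symbols that restricts to the given order on each list. Its equivalence classes, called {\em blocks}, have one or two elements. Given a shuffle, choose an ordering on $\Z^B$ for each block $B$. Every $f\neq id$ has a first block $B$ that does not vanish on it, and we declare $f$ to be positive if the vector $B(f)\in\Z^B$ is positive.

\medskip
\noindent{\bf Theorem B.} {\em The Conradian orderings on $\F$ are exactly the orderings obtained from shuffles in this way.}
\medskip

We turn to bi-orderings on a locally moving group $G$. For $0<x<1$, let $\GG_x$ be the group of germs at $x$ of elements of $G_{\oi{x}{1}}$. Consider the following two compact spaces (preorderings, viewed as sign functions, are recalled in \S\ref{pre}):

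\smallskip
\noindent -- the space $\OO^-(G)$ of families of bi-orderings on the groups $\GG_x$, $0<x<1$, that are invariant under conjugacy by $G$;

\smallskip
\noindent -- the space $\PP^-(G)$ of conjugacy-invariant preorderings $\pi$ on $G$ whose kernel contains $S$ and consists of elements equal to the identity near $0$.

\smallskip
\noindent A point of $\OO^-(G)\times\PP^-(G)$ assigns a sign to each $f\neq id$. This sign is $\pi(f)$ if $\pi(f)\neq0$, and otherwise it is the sign of the germ of $f$ at $x_f^-$. Exchanging left and right, we define $\OO^+(G)$, $\PP^+(G)$ and the corresponding rule.

\medskip
\noindent{\bf Theorem C.} {\em For every locally moving group $G$, these rules define a homeomorphism
$$\big(\OO^-(G)\times\PP^-(G)\big)\ \sqcup\ \big(\OO^+(G)\times\PP^+(G)\big)\longrightarrow\BO(G).$$}

For $G=\F$, each space $\OO^\pm$ has two points and each space $\PP^\pm$ is the union of $\BO(\Z^2)$ and two isolated points. This is the theorem of Navas and Rivas. For $G=\F'$, the spaces $\PP^\pm$ are single points, and one recovers the four bi-orderings of Dlab.

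To obtain new examples, let $P$ be a non-trivial multiplicative group of positive reals, and let $A\subset\R$ be a $\Z[P]$-module containing $1$. The {\em Bieri--Strebel group} $G(A,P)$ consists of the piecewise-affine homeomorphisms of $[0,1]$ with slopes in $P$ and finitely many breakpoints, all in $A$ \cite{BS}. Let $A_0\subset A$ be the submodule generated by the elements $(p-1)a$, with $p\in P$ and $a\in A$, and let $d=[A:A_0]$.

\medskip
\noindent{\bf Corollary.} {\em Let $G=G(A,P)$. If $P$ has rank one, and both $d$ and the rank of $G/G'$ are finite, then $\BO(G)$ is the disjoint union of $2^{d+2}$ isolated points and a non-empty compact space without isolated points. In all other cases, $\BO(G)$ has no isolated point.}
\medskip

The Brown--Thompson group $\F_n=G(\Z[1/n],n^{\Z})$ is finitely generated \cite{stein} and has $d=n-1$. Hence $\BO(\F_n)$ consists of $2^{n+1}$ isolated points and a Cantor set. For Stein's group $G(\Z[1/6],\langle2,3\rangle)$, the space of bi-orderings is a Cantor set.

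Our last result gives an algebraic reason for the isolation of the eight special bi-orderings on $\F$. It answers Questions 2.2 and 3.1 of \cite{NR}.

\medskip
\noindent{\bf Theorem D.} {\em The positive cone of each isolated bi-ordering on $\F$ is finitely generated as a normal semigroup. Moreover, there are $f,g\in\F'$ such that the positive cones of the four bi-orderings on $\F'$ are the normal subsemigroups of $\F'$ generated by the four pairs $\{f^{\pm1},g^{\pm1}\}$.}
\medskip

As in \cite{NR}, our main tool is Conrad's homomorphism. The proof there relies on the copies of $\F$ supported on dyadic intervals, which are finitely generated with Abelianization $\Z^2$, and on the invariance of the ordering under conjugacy. Neither is available here. They are replaced by Lemma \ref{key}, which bounds the whole group $S_J$ by two elements. The other closely related work is that of Brum, Matte Bon, Rivas and Triestino \cite{BMRT}, who study the actions of locally moving groups on the line up to semi-conjugacy. For a Conradian ordering on a finitely generated group, the semi-conjugacy class of the associated action retains only the top Conrad homomorphism, whereas we need the whole chain of convex subgroups. We do not attempt to list arbitrary left-orderings: the uncountably many exotic actions of $\F$ constructed in \cite{BMRT} suggest that they admit no comparable description.

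\section{Some background}

\subsection{On orderings and preorderings}\label{pre}

A {\em preordering} on a group $\Gamma$ is a function $\sigma:\Gamma\to\{-1,0,1\}$ such that $\sigma(g^{-1})=-\sigma(g)$ and $\{\sigma\ge0\}$ is a semigroup. Its {\em kernel} $\sigma^{-1}(0)$ is a subgroup. If $\sigma(f),\sigma(g)\ge0$ and one of them equals $1$, then $\sigma(fg)=1$. In particular, $\sigma$ is constant on the double cosets of its kernel, and the kernel is {\em root-closed}: it contains $g$ as soon as it contains some $g^k$ with $k\neq0$.

Preorderings with trivial kernel are the sign functions of left-orderings, through the rule $f\prec g\iff\sigma(f^{-1}g)=1$. Those that are also conjugacy-invariant correspond to bi-orderings. All spaces of orderings and preorderings carry the topology of pointwise convergence of sign functions. The spaces $\BO$, $\OO^\pm$ and $\PP^\pm$ are defined by closed conditions, so they are compact.

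In a torsion-free Abelian group, every ordering on a subgroup extends to the whole group. Such a group has two orderings if its rank is one. It has no isolated ordering if its rank is at least two: this is proved for $\Z^n$ in \cite{sikora}, and the general case follows by extension.

\subsection{On Conradian orderings}

A subgroup $C$ of a left-ordered group is {\em convex} if $id\prec h\prec g$ and $g\in C$ imply $h\in C$. Convex subgroups are root-closed. They form a chain, which is closed under unions and intersections. For $g\neq id$, let $\Gamma^g$ be the smallest convex subgroup containing $g$, and let $\Gamma_g$ be the largest one not containing $g$. Every bi-ordering is Conradian. For the next theorem see \cite{conrad}, and see \cite{navas} for the equivalence of our definition with Conrad's.

\medskip
\noindent{\bf Theorem [P. Conrad].} {\em If the ordering is Conradian, then for each $g\neq id$ there is a non-decreasing homomorphism $\tau^g:\Gamma^g\to(\R,+)$ with kernel $\Gamma_g$.}
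\medskip

In particular,
\begin{equation}\label{perfect}
\mbox{a perfect subgroup containing $g\neq id$ is never contained in $\Gamma^g$.}
\end{equation}

We call a preordering $\sigma$ {\em Conradian} if $\sigma(g^{-1}fg^2)=1$ whenever $\sigma(g)=1$ and $\sigma(f)\ge0$. The pullback of an ordering on an Abelian group under a homomorphism is an example.

\begin{lem}\label{lex}
{\rm (i)} Let $D\subset C$ be convex subgroups for a Conradian ordering. The function on $C$ equal to $0$ on $D$ and to the sign elsewhere is a Conradian preordering.

{\rm (ii)} Let $(C_t)$ be an increasing family of subgroups of $\Gamma$, indexed by a totally ordered set. Suppose that for each $g\neq id$ there is a smallest index $t(g)$ with $g\in C_{t(g)}$. For each $t$, let $\sigma_t$ be a Conradian preordering on $C_t$ with kernel $\{id\}\cup\bigcup_{s<t}C_s$. Then $g\mapsto\sigma_{t(g)}(g)$ defines a Conradian ordering on $\Gamma$, for which every $C_t$ is convex.
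\end{lem}

\begin{proof}
(i) Call this function $\sigma$. It is a preordering because $D$ is convex. Suppose that $\sigma(g)=1$ and $\sigma(f)\ge0$, and choose $h\in\{f,g\}$ such that $\Gamma^h$ contains both elements. Then $D\subset\Gamma_h$ and $\tau^h(g^{-1}fg^2)=\tau^h(f)+\tau^h(g)>0$. Hence $\sigma(g^{-1}fg^2)=1$.

(ii) Let $f,g$ be positive and put $t=\max\{t(f),t(g)\}$. Both $\sigma_t(f)$ and $\sigma_t(g)$ are non-negative and one of them is $1$, so $\sigma_t(fg)=1$. We also have $\sigma_t(g^{-1}fg^2)=1$: by the Conradian property if $\sigma_t(g)=1$, and by invariance on double cosets if $\sigma_t(g)=0$. Finally, if $g\in C_t$ and $h\notin C_t$ is positive, then $h^{-1}g$ is negative. This proves convexity.
\end{proof}

\subsection{On locally moving groups}

From now on $G$ is locally moving, except in Proposition \ref{sharp}. We write $[a,b]=aba^{-1}b^{-1}$. It is clear that $S_I=\bigcup_{J\Subset I}S_J$ and that $gS_Ig^{-1}=S_{g(I)}$ for $g\in G$. If $a\in G_J$ and $u(J)\cap J=\emptyset$, then $[a,u]$ is the product of $a$ and an element supported in $u(J)$, and $[a,u]^{-1}=[a^{-1},u]$. This gives the classical identity
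\begin{equation}\label{double}
\big[[a,u],[b,w]\big]=[a,b]\qquad\mbox{if $a,b\in G_J$ and $J$, $u(J)$, $w(J)$ are pairwise disjoint.}
\end{equation}
The following facts are standard and go back to the simplicity arguments of Higman \cite{higman}; compare \cite{BMRT}.

\begin{lem}\label{basic}
Let $I$ be a non-empty interval.

{\rm (i)} The support of $S_I$ is $I$. Given $J\Subset I$ and a non-empty interval $K\subset I$, some element of $S_I$ sends the closure of $J$ into $K$.

{\rm (ii)} The group $S_I$ is perfect.

{\rm (iii)} If an interval $J$ meets $I$, then $S_I$ and $S_J$ generate $S_{I\cup J}$.
\end{lem}

\begin{proof}
The group $G_I^c$ has no fixed point in $I$, so each of its orbits in $I$ accumulates at both endpoints. Write $I=\oi{\alpha}{\beta}$ and $K=\oi{\gamma}{\delta}$. An element of $G_I^c$ sends the closure of $J$ to the left of $\delta$, and an element of $G^c_{\oi{\alpha}{\delta}}$ then sends the image to the right of $\gamma$. Thus $G_I^c$ can send the closure of $J$ into $K$.

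Given $x\in I$, choose $J\Subset I$ containing $x$, an element $a\in G_J$ moving $x$, and $u\in G_I^c$ with $u(J)\cap J=\emptyset$. Then $[a,u]\in S_I$ moves $x$. The first paragraph can now be repeated with the groups $S_I$ in place of the groups $G_I^c$, which proves (i). Assertion (ii) follows from (\ref{double}).

For (iii), we may assume that $I$ and $J$ are not nested. Any $K\Subset I\cup J$ is sent into $I$ by an element of $S_J$, and this element conjugates $S_K$ into $S_I$.
\end{proof}

For $G=\F$, the derived subgroup $\F'$ consists of the elements equal to the identity near $0$ and $1$, and the subgroup supported on a closed dyadic interval is a copy of $\F$ \cite{CFP}. It follows that $S_I=\F_I^c$ for every $I$. Recall also that $\F'$ acts transitively on increasing $k$-tuples of dyadic points of $\oi{0}{1}$, for every $k$.

\section{Conradian orderings on locally moving groups}

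\subsection{Convex subgroups}

Fix a Conradian ordering on $G$, and denote by $\widehat S_J$ the smallest convex subgroup containing $S_J$.

\begin{lem}\label{key}
If $J\Subset I$ are non-empty intervals, then $\widehat S_J$ does not contain $S_I$.
\end{lem}

\begin{proof}
Let $K$ be the component of $I\setminus\overline J$ to the right of $J$. By Lemma \ref{basic}, there is $q\in S_I$ sending $\overline J$ into $K$, and there is $s\in S_K$ sending $q(J)$ to the right of $\supp(q)$. The intervals $J$, $q(J)$ and $sq(J)$ are pairwise disjoint. Moreover, $s$ is the identity on $J$, and $q$ is the identity on $sq(J)$. Choose $h\in\{q,s\}$ such that $\Gamma^h$ contains both $q$ and $s$.

Given $a\in G_J$, put $a_2=qaq^{-1}$, $a_3=sa_2s^{-1}$ and $m=[a,q]=aa_2^{-1}$. Since $s$ commutes with $a$, and $q$ commutes with $a_3$, we have
$$sms^{-1}=aa_3^{-1}=[a,sq]\qquad\mbox{and}\qquad (qs)m(qs)^{-1}=a_2a_3^{-1}.$$
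Therefore
\begin{equation}\label{relation}
m\cdot(qs)m(qs)^{-1}=sms^{-1}.
\end{equation}
Suppose that $m\notin\Gamma^h$. Then $\Gamma^m$ contains $q$ and $s$, so we may apply $\tau^m$ to (\ref{relation}). We get $2\tau^m(m)=\tau^m(m)$, which is absurd because $\tau^m(m)\neq0$.

Hence $[a,q]$ and $[a,sq]$ lie in $\Gamma^h$ for every $a\in G_J$. By (\ref{double}), $\Gamma^h$ contains $[G_J,G_J]$, and so it contains $\widehat S_J$. On the other hand, $h$ belongs to the perfect group $S_I$, so $\Gamma^h$ does not contain $S_I$ by (\ref{perfect}).
\end{proof}

\begin{lem}\label{connected}
If a convex subgroup $C$ contains $S_I$ and $S_J$, where $I$ and $J$ are non-empty, then it contains $S_K$, where $K$ is the smallest interval containing $I\cup J$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(iii), we may assume that $I$ and $J$ are disjoint. Choose $M\Subset K$ meeting both. Then $S_I$, $S_M$ and $S_J$ generate $S_K$. If $\widehat S_M$ contained $C$, it would contain $S_K$, contrary to Lemma \ref{key}. Since convex subgroups form a chain, $\widehat S_M\subset C$. Hence $S_K\subset C$.
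\end{proof}

\begin{lem}\label{sandwich}
The support $I$ of a convex subgroup $C$ is an interval, and $S_I\subset C$.
\end{lem}

\begin{proof}
Let $U$ be the union of the intervals $J$ with $S_J\subset C$. By Lemma \ref{connected}, $U$ is an interval and $S_U\subset C$. In particular, $U\subset I$.

Conversely, suppose that $g\in C$ moves a point $x$. Choose an interval $J\ni x$ with $g(\overline J)\cap\overline J=\emptyset$. If $g$ belonged to $\widehat S_J$, this group would contain $S_{g(J)}$ and $S_{g^{-1}(J)}$. The intervals $g(J)$ and $g^{-1}(J)$ lie on opposite sides of $J$, so by Lemma \ref{connected} it would contain $S_K$ for some $K\Supset J$. This contradicts Lemma \ref{key}. Thus $g\notin\widehat S_J$, which forces $\widehat S_J\subset C$. Hence $x\in U$.
\end{proof}

We can now finish the proof of Theorem A. The supports of the convex subgroups are nested, so at most one of them has a given length. The lengths $0$ and $1$ are attained by $\{id\}$ and $G$. For $0<t\le1$, let $C_t$ be the union of the convex subgroups whose support has length at most $t$. The support of $C_t$ has length at most $t$. Suppose that this inequality is strict, so that $t<1$.

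Let $I$ be the interior of the intersection of the supports of length greater than $t$. Its length is at least $t$, so there is $g\in S_I\setminus C_t$. The support of $\Gamma^g$ then has length greater than $t$, and hence contains $I$. By Lemma \ref{sandwich}, $S_I\subset\Gamma^g$. This contradicts (\ref{perfect}), and Theorem A is proved.

\subsection{Classifying all Conradian orderings}

A {\em nest} is an increasing family of intervals $(I_t)_{0<t\le1}$ such that $I_t$ has length $t$. Its endpoints depend continuously on $t$. Notice that $S_{I_t}=\bigcup_{s<t}S_{I_s}$, and that $S_{I_t}$ is normal in $G_{I_t}$.

\begin{thm}\label{param}
The Conradian orderings on a locally moving group $G$ are in one-to-one correspondence with the families $(I_t,C_t,\sigma_t)_{0<t\le1}$ such that:

\smallskip
\noindent -- $(I_t)$ is a nest;

\smallskip
\noindent -- the $C_t$ are subgroups with $S_{I_t}\subset C_t\subset G_{I_t}$, $\ C_1=G$, and $C_t=\bigcap_{s>t}C_s$ for $t<1$;

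\smallskip
\noindent -- $\sigma_t$ is a Conradian preordering on $C_t/S_{I_t}$ with kernel $C_{t^-}/S_{I_t}$, where $C_{t^-}=\bigcup_{s<t}C_s$.

\smallskip
\noindent The sign of $g\neq id$ is $\sigma_{t(g)}(g)$, where $t(g)=\min\{t:g\in C_t\}$. For this ordering, $C_t$ is the largest convex subgroup with support $I_t$.
\end{thm}

\begin{proof}
Given a Conradian ordering, define $C_t$ as above and let $I_t$ be its support. The group $\bigcap_{s>t}C_s$ is convex and its support has length at most $t$, so it equals $C_t$. Lemma \ref{lex}(i) gives a Conradian preordering $\sigma_t$ on $C_t$ with kernel $C_{t^-}$. It descends to $C_t/S_{I_t}$ because $S_{I_t}\subset C_{t^-}$. This family gives back the ordering.

Conversely, consider a family as in the statement. If $g\neq id$ lies in $C_t$, then $t\ge x_g^+-x_g^->0$, so the minimum $t(g)$ exists. By Lemma \ref{lex}(ii), we obtain a Conradian ordering for which each $C_t$ is convex. The support of $C_t$ is $I_t$. A convex subgroup with this support cannot contain any $C_s$ with $s>t$, so it lies in their intersection $C_t$. Thus the ordering determines the $C_t$, and hence the whole family.
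\end{proof}

The next proposition shows that the hypothesis on $G$ cannot be dropped.

\begin{prop}\label{sharp}
Let $G$ be a group of piecewise-affine homeomorphisms of $[0,1]$, each with finitely many pieces, such that $G_J$ is non-trivial for every non-empty interval $J$. If $G$ is not locally moving, then some Conradian ordering on $G$ has a convex subgroup with disconnected support.
\end{prop}

\begin{proof}
Let $x\in I=\oi{a}{b}$ be fixed by $G_I$. Define the real-valued symbols $\lambda_z$ and $\rho_z$ for all real $z$, and list some of them in four consecutive runs:

\smallskip
\noindent -- the $\lambda_z$ for $0\le z<a$, with $z$ increasing;

\noindent -- the $\rho_z$ for $b<z\le1$, with $z$ decreasing;

\noindent -- the $\lambda_z$ for $x\le z<b$, with $z$ increasing;

\noindent -- the $\lambda_z$ for $a\le z<x$, with $z$ increasing.

\smallskip
\noindent Every $f\neq id$ has a first non-vanishing symbol. The elements killed by all the symbols preceding a given one form a subgroup, on which the given symbol is a homomorphism. (For the third run, this uses that $G_I$ fixes $x$.) Lemma \ref{lex}(ii) gives a Conradian ordering for which these subgroups are convex. For $x<z<b$, one of them consists of the elements of $G_I$ that are the identity on $[x,z]$. It moves points on both sides of $[x,z]$.
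\end{proof}

\subsection{The case of $\F$}

We now prove Theorem B. For $f\neq id$, the first symbols of the two lists that do not vanish on $f$ are $\lambda_{x_f^-}$ and $\rho_{x_f^+}$. Given a shuffle and a block $B$, let $\F^B$ be the set of elements killed by all earlier blocks. An element $f\neq id$ lies in $\F^B$ if and only if neither $\lambda_{x_f^-}$ nor $\rho_{x_f^+}$ comes before $B$. It follows that $\F^B$ is a subgroup. It fixes the points to which the symbols of $B$ are attached, so $B:\F^B\to\Z^B$ is a homomorphism. By Lemma \ref{lex}(ii), applied to the blocks in reverse order, every shuffle gives Conradian orderings.

Conversely, fix a Conradian ordering on $\F$. Let $(I_t,C_t,\sigma_t)$ be its family, and write $I_t=\oi{\alpha(t)}{\beta(t)}$. Define
\begin{align*}
\theta(\lambda_x)&=\inf\{t:\mbox{some non-trivial $f\in C_t$ has $x_f^-\le x$}\},\\
\theta(\rho_y)&=\inf\{t:\mbox{some non-trivial $f\in C_t$ has $x_f^+\ge y$}\}.
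\end{align*}
The function $\theta$ is non-increasing along each list.

\claim{1} If $\theta(\lambda_x)=t>0$, then $x=\alpha(t)$. If $\theta(\rho_y)=t>0$, then $y=\beta(t)$.

\smallskip
Indeed, since $C_s$ has support $I_s$, we have $\alpha(s)\ge x$ for $s<t$ and $\alpha(s)\le x$ for $s>t$. The first assertion follows from the continuity of $\alpha$ and from $\alpha(1)=0$. The second is symmetric.

\claim{2} For $f\neq id$, one has $t(f)=\max\{\theta(\lambda_{x_f^-}),\theta(\rho_{x_f^+})\}$.

\smallskip
Call this maximum $m$. By definition, $t(f)\ge m$. It suffices to show that $f\in C_s$ whenever $m<s\le1$. Choose $r$ with $m<r<s$. The group $C_r$ contains elements $g,g'$ with $x_g^-\le x_f^-$ and $x_{g'}^+\ge x_f^+$, so $f\in\F_{I_r}$. If $f\in\F^c_{I_s}=S_{I_s}$, we are done. Otherwise, by symmetry, we may assume that $x:=x_f^-$ equals $\alpha(s)$. Then $\alpha(r)=x_g^-=x$, and hence $\beta(r)<\beta(s)$. The element $f^{\lambda_x(g)}g^{-\lambda_x(f)}$ is supported in $I_r$ and is the identity near $x$. It therefore lies in $\F_{I_s}^c\subset C_s$. Since $g\in C_s$, $\lambda_x(g)\neq0$, and $C_s$ is root-closed, we get $f\in C_s$.

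\medskip
By Claim 1, for $t>0$ the set $B_t=\theta^{-1}(t)$ contains at most one symbol from each list. Take the non-empty $B_t$ as blocks, with $t$ decreasing. After them place the remaining $\lambda_x$, and then the remaining $\rho_y$, each symbol forming its own block. This is a shuffle. By Claim 2, the first block that does not vanish on $f\neq id$ is $B_{t(f)}$.

By Claim 1, $B_t:C_t\to\Z^{B_t}$ is a homomorphism, and by Claim 2 its kernel is $C_{t^-}$. So $\sigma_t$ induces an ordering on its image, which we extend to $\Z^{B_t}$. With arbitrary choices on the remaining blocks, the shuffle gives the original ordering. This proves Theorem B.

\begin{rem}
Different shuffles may give the same ordering. For instance, the symbols placed after all the $B_t$ are never read. Theorem \ref{param} removes this redundancy.
\end{rem}

\section{Bi-orderings on locally moving groups}

\subsection{Classifying all bi-orderings}

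We prove Theorem C in four steps.

\claim{1} Each element of $\GG_x$ is the germ of an element of $S\cap G_{\oi{x}{1}}$.

\smallskip
Given $h\in G_{\oi{x}{1}}$, choose $u\in S$ with $u(x)>x$. The commutator $[h,u]$ belongs to the normal subgroup $S$, and it coincides with $h$ on $[0,u(x)]$.

\claim{2} The rules of Theorem C define bi-orderings, and distinct data give distinct bi-orderings.

\smallskip
Consider a point of $\OO^-(G)\times\PP^-(G)$, and let $H$ be the kernel of its second coordinate $\pi$. The resulting sign is invariant under conjugacy and is reversed by inversion. Let $f,g$ be positive. If one of them is outside $H$, then $\pi(fg)=1$. Otherwise, their germs at $x=\min\{x_f^-,x_g^-\}$ are non-negative, and one of them is positive. Then $x_{fg}^-=x$ and $fg$ is positive. So we have a bi-ordering.

By Claim 1, its restriction to $S$ determines the point of $\OO^-(G)$. The subgroup $H$ is convex, and each non-trivial $h\in H$ satisfies $s^{-1}\prec h\prec s$ for any positive $s\in S$ with $x_s^-<x_h^-$. Thus $H$ is the smallest convex subgroup containing $S$. The ordering therefore determines $H$, and hence $\pi$.

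The same holds for $\OO^+(G)\times\PP^+(G)$. To distinguish the two families, take non-trivial $a\in S_{\oi{0}{1/2}}$ and $b\in S_{\oi{1/2}{1}}$. The elements $ab$ and $ab^{-1}$ have equal signs in the first family and opposite signs in the second.

\claim{3} Every bi-ordering on $G$ arises from these rules.

\smallskip
Let $(I_t,C_t,\sigma_t)$ be the family of a bi-ordering. Conjugacy permutes the convex subgroups. Hence each $g\in G$ permutes the intervals $I_t$, and $gC_tg^{-1}=C_s$ when $g(I_t)=I_s$. The unique point of $\bigcap_t\overline{I_t}$ is thus fixed by $G$, so it is $0$ or $1$. By symmetry we may assume that it is $1$, which means that $I_t=\oi{1-t}{1}$.

The subgroup $H=C_{1^-}$ is normal and contains $S$, and its elements are the identity near $0$. So $\pi=\sigma_1$ belongs to $\PP^-(G)$.

Let $h\in H$ be non-trivial, and put $t=t(h)<1$. Clearly $x_h^-\ge1-t$. If this inequality were strict, we could choose $u\in S_{\oi{0}{x_h^-}}$ with $u(1-t)>1-t$. Since $u$ commutes with $h$, we would get $h\in uC_tu^{-1}=C_s$ with $s<t$, which is impossible. Hence
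$$t(h)=1-x_h^-.$$
Consequently, for $0<x<1$ and $t=1-x$, we have $C_t=H\cap G_{\oi{x}{1}}$, and $C_{t^-}$ consists of the elements of $C_t$ with trivial germ at $x$. By Claim 1, $C_t/C_{t^-}=\GG_x$. The $\sigma_t$ thus give bi-orderings on the groups $\GG_x$, and this family is invariant under conjugacy. Together with $\pi$, it gives back the original bi-ordering.

\claim{4} The resulting bijection is a homeomorphism.

\smallskip
The sign of a given element depends only on its value under $\pi$ and on the sign of one germ. The bijection is therefore continuous, and it goes from a compact space to a Hausdorff space. This completes the proof of Theorem C.

\subsection{Isolated bi-orderings on Bieri--Strebel groups}

We now prove the Corollary. Let $G=G(A,P)$, and notice that $A$ is dense in $\R$. Take $p\in P\setminus\{1\}$ and $x,\delta\in A$ with $x\geq0$, $\delta>0$ and $x+(1+p)\delta\le1$. The map with slope $p$ on $[x,x+\delta]$, with slope $1/p$ on $[x+\delta,x+(1+p)\delta]$, and equal to the identity elsewhere, belongs to $G$. These maps show that $G$ is locally moving, and that the slopes at $0$ and $1$ send $G$ onto $P\times P$. They also show that $\GG_x=P$ for $x\in A\cap\oi{0}{1}$. For $x\notin A$, the group $\GG_x$ is trivial.

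The orbits of $G$ on $A\cap\oi{0}{1}$ are the intersections of $\oi{0}{1}$ with the cosets of the dense subgroup $A_0$ \cite[Theorem A4.1 and Corollary A5.1]{BS}. Conjugacy preserves one-sided slopes at fixed points. Hence
$$\OO^-(G)\cong\OO^+(G)\cong\BO(P)^{A/A_0}.$$
If $P$ has rank at least two, or if $d$ is infinite, this space has no isolated point. By Theorem C, neither has $\BO(G)$.

Assume from now on that $P$ has rank one and that $d$ is finite. Then $\OO^\pm(G)$ has $2^d$ points.

\claim{1} One has $S=G'$.

\smallskip
Write $G^c=G^c_{\oi{0}{1}}$. Since $P$ is locally cyclic, any two elements of $G$ lie in a subgroup $\langle G^c,u,w\rangle$ with $u\in G_{\oi{0}{1/3}}$ and $w\in G_{\oi{2/3}{1}}$. The elements $u$ and $w$ commute, and $G^c/S$ is Abelian. Each element of $G^c$ is conjugate under $S$, hence congruent modulo $S$, to an element of $G_{\oi{1/3}{2/3}}$, which commutes with $u$ and $w$. Thus $G/S$ is Abelian, and the claim follows.

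\medskip
Put $V=G/G'$, and let $W\subset V$ be the kernel of the slope at $0$. Then $V/W\cong P$, and $\PP^-(G)$ is the space of preorderings on $V$ with kernel contained in $W$. Exactly two of them have kernel $W$. There are others, since $V$ has rank at least two.

\claim{2} A point of $\PP^-(G)$ whose kernel $W'$ differs from $W$ is a limit of other points with kernel $W'$.

\smallskip
Indeed, $W'$ is root-closed, so $V/W'$ is torsion-free of rank at least two. This group has no isolated ordering.

\claim{3} The two points with kernel $W$ are isolated if and only if $V$ has finite rank.

\smallskip
If the rank is finite, a maximal independent subset of $W$ is finite, and any point of $\PP^-(G)$ vanishing on it has kernel $W$. If the rank is infinite, let $E\subset V$ be finite, and let $W'$ be the smallest root-closed subgroup containing $E\cap W$. Then $W'$ is a proper subgroup of $W$. Refining a preordering with kernel $W$ by an ordering on $W/W'$ gives a different point of $\PP^-(G)$, with the same values on $E$.

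\medskip
The space $\PP^+(G)$ is handled in the same way. By Theorem C, the number of isolated points of $\BO(G)$ is $2\cdot2^d\cdot2$ if $V$ has finite rank, and zero otherwise. In the first case, Claim 2 shows that the complementary compact set has no isolated point. This proves the Corollary.

\section{Positive cones of isolated bi-orderings on $\F$}

For $h\neq id$ in $\F$, put $\lambda(h)=\lambda_{x_h^-}(h)$ and $\rho(h)=\rho_{x_h^+}(h)$. These integers are invariant under conjugacy. The positive cones of the four bi-orderings on $\F'$ are $\{\lambda>0\}$, $\{\lambda<0\}$, $\{\rho>0\}$ and $\{\rho<0\}$. For $X\subset\F'$, let $\langle X\rangle_N^+$ be the smallest subsemigroup containing $X$ and invariant under conjugacy by $\F'$.

Fix $f,g\in\F'$ with $\lambda(f)=\lambda(g)=\rho(g)=1$ and $\rho(f)=-1$, such that $g$ has exactly one fixed point $z$ in $\oi{x_g^-}{x_g^+}$. Notice that $z$ attracts all of this interval. Passing to inverses, the next proposition gives the second half of Theorem D.

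\begin{prop}\label{two}
One has $\langle f,g\rangle_N^+=\{h\in\F':\lambda(h)>0\}$ and $\langle f^{-1},g\rangle_N^+=\{h\in\F':\rho(h)>0\}$.
\end{prop}

We use the following case of a theorem of Gal and Gismatullin \cite[Theorem 1.1]{GG}, whose proof follows the method of Burago, Ivanov and Polterovich \cite{BIP}. Let $\Gamma$ be a group of compactly supported homeomorphisms of an interval $J$ that can send each $K\Subset J$ into any non-empty subinterval. Then every element of $[\Gamma,\Gamma]$ is a product of two commutators. By Lemma \ref{basic}, this applies to $\Gamma=\F_J^c$.

\begin{proof}[Proof of Proposition \ref{two}]
Put $N=\langle g\rangle_N^+$. Fix a non-empty interval $J\subset\oi{x_g^-}{z}$ with $g(J)\cap J=\emptyset$.

\claim{1} One has $S_J\,g^{12}\subset N$.

\smallskip
For $k\ge1$, let $M_k=\{c\in\F':cg^k\in N\}$. The identity $cc'g^{k+l}=\big(c(c'g^l)c^{-1}\big)(cg^k)$ shows that $M_kM_l\subset M_{k+l}$. Moreover, $[a,g^k]\in M_k$ for every $a\in\F'$. For $a,b\in\F_J$, formula (\ref{double}) reads
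$$[a,b]=[a,g]\,[b,g^2]\,[a^{-1},g]\,[b^{-1},g^2],$$
so $[a,b]\in M_6$. Every element of $S_J$ is a product of two such commutators, and hence lies in $M_{12}$.

\claim{2} There is $p\in\F'$ with $\lambda(p)=\rho(p)=1$ and $S_J\,p\subset N$, such that every compact subinterval of $\oi{x_p^-}{x_p^+}$ is sent into $J$ by a power of $p$.

\smallskip
Let $K=[x_g^-,x_g^+]$. Choose dyadic points $v<z<w$ in the interior of $K$, and dyadic points $y<y'$ in $g^{-12}(J)$. Take $k\in\F'$ sending $v<g(v)<g(w)<w$ to $x_g^-<y<y'<x_g^+$. The element $g_0=kgk^{-1}$ sends $K$ onto $[y,y']$, and $K\subset\oi{x_{g_0}^-}{x_{g_0}^+}$.

Put $p=g^{12}g_0$. Then $S_J\,p\subset N$ by Claim 1, and $p(K)\subset J\subset K$. The map $p$ coincides with $g_0$ outside $\oi{x_{g_0}^-}{x_{g_0}^+}$ and near the endpoints of this interval. The $g_0$-orbit of each point of this interval eventually enters $K$. Since $g^{12}$ is supported in $K$, the $p$-orbit agrees with the $g_0$-orbit before that moment, and it enters $K$ at the same time. From the next step on, it stays in $J$. Applying this to the endpoints of a compact subinterval proves the claim.

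\claim{3} Every $h\in\F'$ with $\lambda(h)=\rho(h)=1$ belongs to $N$.

\smallskip
After a conjugacy in $\F'$, we may assume that $x_h^\pm=x_p^\pm$. Then $hp^{-1}$ is compactly supported in $\oi{x_p^-}{x_p^+}$. By Claim 2, for some $m$ we have $p^m(hp^{-1})p^{-m}\in\F_J^c=S_J$. Hence $p^mhp^{-m}\in S_J\,p\subset N$.

\medskip
Now let $h\in\F'$ satisfy $\lambda(h)=1$, and take a conjugate $f_0$ of $f$ supported to the right of $x_h^+$. Claim 3 applies to $hf_0^{-1}$, so $h=(hf_0^{-1})f_0$ lies in $\langle f,g\rangle_N^+$. If $\lambda(h)=k>1$, choose $e\in\F'$ with $x_e^-=x_h^-$ and $\lambda(e)=1$. Then $h=(he^{1-k})e^{k-1}$ is a product of elements with $\lambda=1$. This proves one inclusion of the first equality. The other holds because $\{\lambda>0\}$ is a normal semigroup containing $f$ and $g$. The second equality is proved symmetrically, using a conjugate of $f^{-1}$ supported to the left of $x_h^-$.
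\end{proof}

It remains to prove the first half of Theorem D. Let $H=\ker\lambda_0$. Up to reversing the ordering and conjugating by $x\mapsto1-x$, an isolated bi-ordering on $\F$ has the following form, for some $\varepsilon=\pm1$. An element $h\notin H$ is positive if $\varepsilon\lambda_0(h)>0$, and a non-trivial element $h\in H$ is positive if $\lambda(h)>0$.

Choose $e_+,e_-\in H$ with $\lambda(e_\pm)=1$ and $\rho_1(e_\pm)=\pm1$, and choose $u\in\F$ with $\lambda_0(u)=\varepsilon$. Let $N$ be the normal subsemigroup of $\F$ generated by the five positive elements $f,g,e_+,e_-,u$. By Proposition \ref{two}, it contains all positive elements of $\F'$.

Let $h\in H$ be positive, with $m=\rho_1(h)\neq0$. According to the sign of $m$, take a conjugate $e$ of $e_+$ or of $e_-$ with $x_e^->x_h^-$. Then $he^{-|m|}$ is a positive element of $\F'$. Hence $h\in N$.

Finally, let $h\notin H$ be positive, so that $hu^{-k}\in H$ for some $k\ge1$. Choose a non-empty interval $J\Subset\oi{0}{1}$ so close to $0$ that $hu^{-k}$ is the identity on an initial segment containing $J\cup u(J)$, and so small that $u(J)\cap J=\emptyset$. Take a non-trivial $a\in\F_J$ and put $c=[a,u]\neq id$. Replacing $a$ by $a^{-1}$ inverts $c$, so we may assume that $c$ is negative. Then $hu^{-k}c^{-1}$ is a positive element of $H$, and
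$$h=(hu^{-k}c^{-1})\,(aua^{-1})\,u^{k-1}\in N.$$
Thus $N$ is the whole positive cone, and Theorem D is proved.

\begin{rem}
A bi-ordering whose positive cone is finitely generated as a normal semigroup is isolated \cite[Proposition 1.2]{NR}. For bi-orderings on $\F$, the two properties are therefore equivalent.
\end{rem}

\end{document}
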